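\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dt}{\mathrm{det}}
\DeclareMathOperator{\diag}{diag}
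\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Bump--Friedberg type periods beyond the regular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bump--Friedberg type period over $\SL_{n+1}\times\GL_n\subset\GL_{2n+1}$ introduced by S.~Li, and its counterpart over $\SL_{n+2}\times\GL_n\subset\GL_{2n+2}$, for an arbitrary cuspidal datum. We extend these periods canonically to all automorphic forms whose cuspidal support avoids some explicit hyperplanes. For an Eisenstein series induced from a unitary cuspidal representation, the only condition left is that the $\GL_1$-factors be distinct, and we prove that this condition is necessary. Under it, the period is a finite sum of special $L$-values times local integrals. This covers all generic unitary parameters with finitely many fixed points on the conjectural dual variety, as in the global numerical conjecture of Ben-Zvi--Sakellaridis--Venkatesh. A character that occurs $m$ times contributes a pole of order at most $2m-2$ to the associated zeta integral, and we compute the leading coefficient.
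\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relative Langlands duality and sums of $L$-values}

Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} predict that automorphic periods are governed by a duality of Hamiltonian spaces. Suppose that $T^*X$ and $T^*\check X$ are dual, and that the $L$-parameter of a tempered automorphic representation has finitely many fixed points on $\check X$. Their global numerical conjecture then says that the $X$-period of a suitably normalized vector satisfies
\begin{equation}\label{conj}
\cP_X(f)\sim\sum_{x\ \mathrm{fixed}}L(0,T_x\check X),
\end{equation}
where each tangent space is shifted according to its grading. For number fields see \cite{MWZ}.

Lu and Xi \cite{LX} proved such a formula when $\check X$ is the quotient of a general linear group by a maximal Levi subgroup. Li \cite{Li} treated a period on $\GL_N$, with $N$ odd, whose proposed dual variety (compare \cite{TWZ}) is
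\begin{equation}\label{dual}
\check X=\GL_N\times^{\GL_1\times\GL_{N-1}}(\mathrm{std}^\vee\boxtimes\wedge^2).
\end{equation}
Following \cite{BPCZ}, both papers define the period by continuous extension on a whole cuspidal datum. This forces a regularity condition on all unramified twists of the inducing representation, which is stronger than finiteness of the fixed-point set. For example, for everywhere unramified forms over $\mathbb Q$, the condition of \cite{Li} allows at most one term in \eqref{conj}.

In this article we remove the regularity condition from Li's theorem, and we treat both parities of $N$.

\subsection{The period and its extension}

Let $F$ be a number field with ad\`ele ring $\A$, and let $\psi$ be a nontrivial character of $F\backslash\A$. Write $G_r=\GL_r$ and $G=G_N$, with $N\ge2$. Let $e_1,\dots,e_N$ be the standard basis of row vectors. Put $\epsilon_1=1$ and $\epsilon_j=(-1)^j$ for $j\geq2$, and let $\V^\pm$ be the span of the $e_j$ with $\epsilon_j=\pm1$. Set
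\[
H=\SL(\V^+)\times\GL(\V^-),\qquad \V=\V^{\epsilon_N},\qquad \mu(h)=|\det(h|_\V)|^{1/2}.
\]
For Schwartz functions $f\in\cS([G])$ and $\Phi\in\cS(\V(\A))$, the period is
\[
\cP(f,\Phi)=\int_{[H]}f(h)\mu(h)\sum_{v\in\V(F)}\Phi(vh)\,dh .
\]
For $N=2n+1$ this is the period of \cite[\S5]{Li}. For $N=2n+2$ the group is $\SL_{n+2}\times\GL_n$, and the theta series is on the first factor.

Let $Q$ be the standard parabolic subgroup with Levi factor $M=G_1\times G_{N-1}$. Extend the character $\xi(t,g)=|\det g|$ of $M(\A)$ to $G(\A)$ by the Iwasawa decomposition. Let $U_1$ be the group of upper unitriangular matrices. For $f$ of uniform moderate growth and $\re s$ large, put
\begin{gather*}
V_f(g)=\int_{[U_1]}f(ug)\psi(u_{2,3}+\dots+u_{N-1,N})^{-1}du,\\
Z(f,\Phi,s)=\int_{(H\cap U_1)(\A)\backslash H(\A)}V_f(h)\Phi(e_Nh)\mu(h)\xi(h)^s\,dh .
\end{gather*}
For odd $N$ this is Li's two-variable zeta integral, restricted to the diagonal.

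Let $\alpha$ be a Hecke character. We call a cuspidal representation $\sigma$ of $G_{2r}$ \emph{$\alpha$-symplectic} if its central character is $\alpha^r$ and the partial $L$-function $L^S(s,\sigma,\wedge^2\otimes\alpha^{-1})$ has a pole at $s=1$. Let $\pi=\pi_1\boxtimes\dots\boxtimes\pi_l$ be a cuspidal representation, not necessarily unitary, of a standard Levi subgroup $M_P=\prod G_{n_i}$. Put $J_1(\pi)=\{i:n_i=1\}$, and write $\eta_i=\pi_i$ for $i\in J_1(\pi)$.

\begin{defn}\label{singular}
We call $\pi$ \emph{singular} if one of the following holds for some $i\in J_1(\pi)$:
\begin{itemize}
\item[(S1)] $\pi_j=\eta_i$ or $\pi_j=\eta_i|\cdot|^{-1}$ for some $j\ne i$;
\item[(S2)] $\pi_k\simeq\pi_j^\vee\otimes\eta_i|\cdot|^{\pm1/2}$ for some $j,k$ with $i,j,k$ distinct;
\item[(S3)] some $\pi_j$ is $\eta_i|\cdot|^{\pm1/2}$-symplectic.
\end{itemize}
\end{defn}

Comparing central characters shows that \emph{a unitary $\pi$ is nonsingular if and only if the $\eta_i$ are pairwise distinct}. Li's $\Delta_1^*$-regularity requires that no twist $\boxtimes\,\pi_i|\cdot|^{\lambda_i}$, $\lambda\in\C^l$, be singular.

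Let $\chi$ be the cuspidal datum of $\pi$. Let $\cS_\chi([G])\subset\cT_\chi([G])$ be the corresponding spaces of Schwartz functions and of functions of uniform moderate growth. The second contains the space $\cA_\pi([G])$ of automorphic forms with cuspidal support $\pi$. Write $\rho$ for right translation. We call $\phi\in\cS(G(\A))$ \emph{admissible} if, for every $\Phi$, the functional $f\mapsto\cP(\rho(\phi)f,\Phi)$ extends continuously from $\cS_\chi([G])$ to $\cT_\chi([G])$. The extension is unique, and we denote it by $\cP_\phi(\cdot,\Phi)$.

\begin{thm}\label{thmA}
For every $\pi$ and every $f\in\cA_\pi([G])$, the function $Z(f,\Phi,s)$ continues meromorphically to $\C$. If $\pi$ is nonsingular, it is holomorphic at $s=0$, and $\cP^*(f,\Phi):=Z(f,\Phi,0)$ has the following properties.
\begin{itemize}
\item[(1)] For every admissible $\phi$ we have $\cP^*(\rho(\phi)f,\Phi)=\cP_\phi(f,\Phi)$.
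\item[(2)] If $f$ is $K_\infty$-finite, then $\rho(\phi)f=f$ for some admissible $\phi$.
\end{itemize}
\end{thm}

So $\cP$ alone determines $\cP^*$ on $K_\infty$-finite forms, and hence on smooth forms by continuity (Proposition~\ref{merom}). For odd $N$ and regular $\chi$, it is Li's period.

\subsection{Main result}

Now let $\pi$ be unitary, and let $\varphi\in I_P(\pi)$, the normalized induced representation. Let $S$ be a finite set of places, containing the archimedean ones, outside which all data are unramified. Put $\pi_\lambda=\boxtimes\,\pi_i|\cdot|^{\lambda_i}$ and
\[
b^S(\pi_\lambda)=\prod_{j<k}L^S(1+\lambda_j-\lambda_k,\pi_j\times\pi_k^\vee),\qquad E^\natural(\varphi,\lambda)=b^S(\pi_\lambda)E(\varphi,\lambda).
\]
This normalized Eisenstein series is holomorphic at $\lambda=0$. The forms $E^\natural(\varphi)=E^\natural(\varphi,0)$ realize $\Pi=\boxplus_j\pi_j$, even when some $\pi_j$ are isomorphic.

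For $i\in J_1(\pi)$ put $\Pi_i=\boxplus_{j\ne i}\pi_j$ and
\begin{equation}\label{Li}
\cL_i=L^{S,*}(1,\eta_i\otimes\Pi_i^\vee)\,L^{S,*}(1,\eta_i^{-1}\otimes\Pi_i)
\Big[L^S(\tfrac12+2s,\Pi_i,\wedge^2\otimes\eta_i^{-1})\,Z_S(V_{i,S},\Phi_S,s)\Big]_{s=0}.
\end{equation}
The star denotes the leading Laurent coefficient, which is just the value if $\eta_i$ occurs once in $\pi$. The integral $Z_S$ is the analogue of $Z$ over $F_S$. The function $V_{i,S}$ is obtained from $\varphi$ by a normalized intertwining operator and a Jacquet integral (see \S\ref{eis}).

\begin{thm}\label{thmB}
Let $\pi$ be any unitary cuspidal representation of $M_P(\A)$. The function in brackets in \eqref{Li} is holomorphic at $s=0$, and the following hold.
\begin{itemize}
\item[(1)] If the $\eta_i$ are pairwise distinct, then
\[
\cP^*(E^\natural(\varphi),\Phi)=\sum_{i\in J_1(\pi)}\cL_i .
\]
\item[(2)] In general, write $Z(E^\natural(\varphi),\Phi,s)=\sum_\eta Z_\eta(s)$, where $Z_\eta$ comes from the generalized $\eta$-eigenspace of $G_1(\A)$ in the normalized constant term along $Q$. If $\eta=\eta_i$ occurs $m$ times in $\pi$, then
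\[
Z_\eta(s)=\binom{2m-2}{m-1}\frac{\cL_i}{s^{2m-2}}+O(s^{3-2m})\qquad(s\to0).
\]
\item[(3)] If $\eta_i=\eta_j$ with $i\ne j$, then for suitable $\varphi$ and $\Phi$ the function $\lambda\mapsto\cP^*(E^\natural(\varphi,\lambda),\Phi)$ has a pole of order exactly two along $\lambda_i=\lambda_j$. It is unbounded near $0$ on the imaginary axis.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Suppose that the $\eta_i$ are distinct and that $\pi$ is tempered at every place. Then both factors in the brackets of \eqref{Li} are holomorphic at $s=0$. Moreover, $\cP^*$ is nonzero on $\Pi\otimes\cS(\V(\A))$ if and only if $L^S(\frac12,\Pi_i,\wedge^2\otimes\eta_i^{-1})\neq0$ for some $i\in J_1(\pi)$.
\end{cor}

\begin{rmk}
\begin{itemize}
\item For odd $N$ and $\Delta_1^*$-regular $\chi$, dividing (1) by $b^S(\pi)$ gives the main formula of \cite{Li}, up to the normalization of measures and local factors. If two factors of rank at least two are isomorphic, then $E(\varphi,0)=0$ and that formula reads $0=0$, while (1) still computes the period on $\Pi$.
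\item A finite fixed-point set on $\check X$ forces the $\eta_i$ to be distinct (\S\ref{compat}). By (3), no definition of the period that is continuous in $\lambda$ can go beyond the hypothesis of (1).
\item Take $F=\mathbb Q$ and $\pi_j=|\cdot|^{\lambda_j}$ with distinct $\lambda_j\in i\mathbb R$. The sum in (1) has $N$ terms. The $i$-th is an archimedean integral times
\[
\prod_{j\ne i}\zeta(1+\lambda_i-\lambda_j)\zeta(1+\lambda_j-\lambda_i)\prod_{j<k,\ j,k\ne i}\zeta(\tfrac12+\lambda_j+\lambda_k-\lambda_i).
\]
\end{itemize}
\end{rmk}

Some related work goes beyond regular data for other periods. Boisseau \cite{Boi25,Boi26} treats the Rankin--Selberg period on the full spectrum. Chen and Venkatesh \cite{CV} compute formally a rank one example with two fixed points. Fixed loci of positive dimension occur for tori in \cite{Chen}.

\subsection{Ideas of the proofs and organization of the article}

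We unfold the period as in \cite{BF,Li}, and we use Li's passage to an augmented period on $M$. For a general cuspidal datum the boundary terms do not vanish. They contain linear periods, which we analyze through the double cosets of \cite{Mat}, as Li does. By keeping exact track of the modulus characters, we find that the boundary terms are supported on the singular set. They are therefore killed by any test function that annihilates the singular induced representations.

We construct enough of these test functions with the device of Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ}, which mixes Hecke operators and archimedean multipliers. Regularizing an integral by such an operator is an idea of Kudla and Rallis \cite{KR}. The continuous extension is then obtained by splitting the integral in two, as in Tate's thesis. Repeated characters are handled by deforming $\pi$ and computing a residue.

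Section~\ref{prelim} lists the results that we quote. Section~\ref{unfold} studies the boundary terms, and Section~\ref{extension} proves Theorem~\ref{thmA}. Section~\ref{evaluation} proves Theorem~\ref{thmB} and compares it with \eqref{conj}.

\section{Notation and preliminaries}\label{prelim}

\subsection{General notation}

We follow \cite[\S2]{BPCZ}. For a parabolic subgroup $R=M_RU_R$ containing the diagonal torus, put $[G]_R=M_R(F)U_R(\A)\backslash G(\A)$. It carries a height $\|\cdot\|_R$ and the Harish-Chandra map $H_R$. We write $K$ for the standard maximal compact subgroup, $K_H=K\cap H(\A)$, and $A_R^\infty$ for the group of positive real scalars in the blocks of $M_R$. We embed $G_k$ in the upper left corner of $G$, and $\cM_k\subset G_k$ is the stabilizer of $e_k$. Quotients $[U]$ of unipotent groups have volume one. We factor the measure on $H(\A)$ as $dh_S\,dh^S$, where $K_H^S$ has volume one.

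For an adelic vector put $\|x\|=\prod_v\max(1,|x_1|_v,\dots,|x_r|_v)$. We use the following standard bounds \cite[\S2]{LX}, \cite[Proposition A.1.1]{BPa}. There is $C$ such that $\sum_{v\in F^N}\|vg\|^{-A}\ll\|g\|_G^C$ for all large $A$. On a reductive subgroup $Y$, each of $\|\cdot\|_Y$ and $\|\cdot\|_G$ is bounded by a multiple of a power of the other, and $\|\cdot\|_Y^{-A}$ is integrable on $[Y]$ for large $A$. For $b>1$, the integral $\int_{\A^\times}\|t\|^{-A}|t|^bdt$ converges for large $A$.

\subsection{Spaces of functions}

The space $\cT_A([G]_R)$ consists of the smooth functions all of whose right derivatives are $O(\|\cdot\|_R^A)$, and $\cT=\bigcup_A\cT_A$. We say that a pair $(P,\sigma)$ \emph{lies in} $\chi$ if some twist $\sigma_\lambda$ represents $\chi$.

Let $\mathfrak O_\chi^R$ be the span of the pseudo-Eisenstein series $E_P^R(\beta)=\sum_{\gamma\in P(F)\backslash R(F)}\beta(\gamma\,\cdot)$. Here $P\subset R$, the pair $(P,\sigma)$ lies in $\chi$, and $\beta=(c\circ H_P)\varphi$ with $c\in C_c^\infty(\mathfrak a_P)$ and $\varphi\in I_P(\sigma)$. The subspaces $\cS_\chi$ and $\cT_\chi$ are cut out by orthogonality to all $\mathfrak O_{\chi'}^R$ with $\chi'\ne\chi$. This condition is preserved by constant terms and by multiplication by functions of $H_R$.

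\begin{fact}[{\cite[\S\S2.5, 2.9]{BPCZ}, \cite[\S\S2.3, 2.5]{LX}}]\label{dense}
The space $\mathfrak O_\chi^R$ is dense in $\cS_\chi([G]_R)$. For each $A$ there is $A'$ such that $\cT_A\cap\cT_\chi$ lies in the closure of $\cS_\chi$ in $\cT_{A'}$. If $R\subset R'$, $f\in\cS([G]_{R'})$ and $c\in C_c^\infty(\mathfrak a_R)$, then $(c\circ H_R)f_R\in\cS([G]_R)$.
\end{fact}

\begin{fact}[{\cite[\S2.6]{BPCZ}, \cite[Lemma 2.3.5]{LX}}]\label{est}
Let $R$ be a parabolic subgroup of a reductive group $L$, and let $\ell:U_R\to\mathbb G_a$ be an algebraic character, possibly zero. Let $f_\ell$ be the Fourier coefficient of $f$ for $\psi\circ\ell$. There is $c>0$ such that, for all $A_1,A_2\geq0$, all $m\in M_R(\A)$ and all $\kappa$ in the maximal compact subgroup,
\[
|f_\ell(m\kappa)|\ll\|\mathrm{Ad}^*(m^{-1})\ell\|^{-A_1}\times
\begin{cases}\|m\|_{M_R}^{-A_2}\delta_R(m)^{-cA_2},&f\in\cS([L]),\\ \|m\|_{M_R}^{A},&f\in\cT_A([L]).\end{cases}
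\]
The implied constants are continuous seminorms in $f$.
\end{fact}

Automorphic forms are smooth, and not necessarily $K_\infty$-finite. A form $f$ on $[G]_R$ lies in $\cA_\pi([G]_R)$ if, for each standard $P'\subset R$, the cuspidal component of $f_{P'}$ is a finite sum of functions $(q\circ H_{P'})\varphi$. Here $q$ is a polynomial and $\varphi\in I_{P'}(\sigma)$, with $\sigma$ a permutation of $\pi$. A form is determined by its cuspidal components, and every $K_\infty$-finite form is a finite sum of elements of such spaces \cite[I.3, III.3]{MW}.

\subsection{Linear periods and multipliers}

\begin{fact}[{\cite[\S2]{FJ}, \cite{JS90}}]\label{FJ}
Let $\sigma$ be a cuspidal representation of $G_{a+b}$, with $a+b\ge2$. Suppose that $\sigma$ has a nonzero period over $[G_a\times G_b]$, modulo the center, against $\alpha_+^{-1}(\det h_1)\alpha_-^{-1}(\det h_2)$, where $\alpha_\pm$ are Hecke characters. Then $a=b$, and $\sigma$ is $\alpha_+\alpha_-$-symplectic.
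\end{fact}

Let $\mathfrak h=i\mathfrak h_K\oplus\mathfrak a$ be the usual real form of a complexified maximally split Cartan subalgebra of $G(F_\infty)$, and let $W_\infty$ be the complex Weyl group. The space $\mathfrak h$ contains the Lie algebra of each $A_P^\infty$.

\begin{fact}[{\cite[Theorem III.4.2]{Art}}]\label{Arthur}
Let $\gamma$ be the Fourier--Laplace transform of a compactly supported $W_\infty$-invariant distribution on $\mathfrak h$. Let $\phi\in C_c^\infty(G(F_\infty))$ be bi-$K_\infty$-finite. There is a function $\gamma\star\phi$ of the same kind such that $\tau(\gamma\star\phi)=\gamma(\Lambda_\tau)\tau(\phi)$ for every irreducible admissible $\tau$, where $\Lambda_\tau$ is the infinitesimal character.
\end{fact}

By generic irreducibility and continuity, the same identity holds on the representations $I_P(\sigma)$.

\section{The boundary terms of the period}\label{unfold}

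\subsection{Statement of the main result}

Fix a cuspidal datum $\chi$. We also fix $\Phi$ and often omit it from the notation. The definition of $Z(f,s)$ makes sense for functions on $[G]_Q$, and $Z(f,s)=Z(f_Q,s)$ for $f$ on $[G]$. We write $Z_0(f)$ for the integral at $s=0$ when it converges absolutely. Thus $Z(f,s)=Z_0(\xi^sf)$.

Let $\cI_\chi$ be the set of $\phi\in\cS(G(\A))$ that act by zero on $I_P(\sigma)$ for every singular $(P,\sigma)$ lying in $\chi$. It is a two-sided ideal, and it is stable under translations.

Let $\mathfrak z$ be the center of the enveloping algebra of $M(F_\infty)$. It acts on a function $f$ on $[G]_Q$ through the functions
\[
f_g(m)=\delta_Q^{-1/2}(m)f(mg),\qquad m\in[M].
\]
This action commutes with $\rho$. It is continuous on $\cS([G]_Q)$ and on every $\xi^b\cT_A([G]_Q)$, and so is $\rho(\phi)$ for $\phi\in\cS(G(\A))$.

\begin{prop}\label{key}
There are a linear form $\tilde Z_0$ and an element $D\in\mathfrak z$, the latter independent of $\Phi$, with the following properties.
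\begin{itemize}
\item[(1)] For each $A$ and all large $b$, the form $Z_0$ is defined and continuous on $\xi^b\cT_A([G]_Q)$, and $\tilde Z_0$ is defined and continuous on $\xi^{-b}\cT_A([G]_Q)$.
\item[(2)] $\cP(\rho(\phi)f)=Z_0(\rho(\phi)f_Q)$ for $f\in\cS_\chi([G])$ and $\phi\in\cI_\chi$.
\item[(3)] $Z_0(\mathsf Tf)=\tilde Z_0(\mathsf Tf)$ for $f\in\cS_\chi([G]_Q)$, if $\mathsf T=D$ or $\mathsf T=\rho(\phi)$ with $\phi\in\cI_\chi$.
\item[(4)] The Harish-Chandra image of $D$ is a product of affine functions, none of which is constant in the direction of twisting by $\xi^s$.
\end{itemize}
\end{prop}

\subsection{Convergence of zeta integrals}

We treat $L=G$ and $L=M$ together. Put $H_L=H\cap L$ and $\V_G^\pm=\V^\pm$. Let $\V_M^\pm$ be the span of the $e_j\in\V^\pm$ with $j\ge2$. Write $\dt_\pm$ for the determinant of $H_L$ on $\V_L^\pm$, and put $\V_L=\V_L^{\epsilon_N}$ and $\mu_L=|\dt_{\epsilon_N}|^{1/2}$. On $H_M$, the upper left entry is $\dt_+^{-1}$, and
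\begin{equation}\label{omega}
\mu\,\delta_Q^{1/2}\delta_{Q\cap H}^{-1}=\omega\mu_M,\qquad\text{where }\omega=|\dt_+/\dt_-|^{1/2}.
\end{equation}
Let $\theta=1$ if $L=G$, and let $\theta=\omega^{\pm1}$ if $L=M$. For $f\in\cS([L])$ and $\Phi\in\cS(\V_L(\A))$ put
\[
\cP_L(f,\Phi;\theta)=\int_{[H_L]}f(h)(\theta\mu_L)(h)\sum_{v\in\V_L(F)}\Phi(vh)\,dh .
\]

Let $U_k$ be the unipotent radical of the standard parabolic subgroup of type $(k,1,\dots,1)$, and let $\psi_j(u)=\psi(\sum_{i\ge j}u_{i,i+1})$. For $j\ge2$ this character is trivial on $(H\cap U_1)(\A)$. Let $f_{k,j}$ be the Fourier coefficient of $f$ for $(U_k\cap L,\psi_j)$. Define
\begin{align*}
\cZ_k&=\int_{(H_L\cap\cM_k)(F)(H_L\cap U_k)(\A)\backslash H_L(\A)}f_{k,k}(h)\Phi(e_Nh)(\theta\mu_L)(h)\,dh&&(2\le k\le N),\\
\cF_k&=\int_{(H_L\cap G_k)(F)(H_L\cap U_k)(\A)\backslash H_L(\A)}f_{k,k+1}(h)\Phi(e_Nh)(\theta\mu_L)(h)\,dh&&(1\le k<N),
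\end{align*}
and $\cF_N=\Phi(0)\int_{[H_L]}f\theta\mu_L$. We write $\cF_k^L(f,\Phi;\theta)$ when necessary. Note that $\cF_1^G(f,\Phi;1)=Z_0(f_Q)$.

\begin{lemma}\label{conv}
These integrals converge absolutely for $f\in\cS([L])$. For each $A$ and all large $b$, the integral $\cF_1^M$ converges absolutely and is continuous on $\xi^b\cT_A([M])$.
\end{lemma}

\begin{proof}
For $k=N$ this follows from the moderate growth of theta series. Let $k<N$, and let $T_k$ be the group of elements $m=\diag(g,t_{k+1},\dots,t_N)$ of $L$.

We apply Fact~\ref{est} to $f_{k,k}$, after twisting $f$ by a power of $|\det|$ if $L=G$, or of $\xi$ if $L=M$. A suitable twist replaces the factor $\delta(m)^{-cA_2}$ in that estimate by $\prod_{j>k}|t_j|^{cA_2r_j}$. Here $r_j=2j-k-1$ if $L=G$ and $r_j=2j-k-2$ if $L=M$, so $r_j>0$.

The estimate also gives decay of any order in $t_{k+1}^{-1}e_kg$ and in the $t_j/t_{j+1}$, while $\Phi$ gives decay in $t_N$. Since $\|xy\|\le\|x\|\|y\|$ and $|t|\le\|t\|$, we obtain
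\[
|f_{k,k}(m\kappa)\Phi(e_Nm\kappa)|\ll\|m\|_{T_k}^{-A}\,\|(e_k+\dots+e_N)m\|^{-A}
\]
for every $A$, all $m\in(H\cap T_k)(\A)$ and all $\kappa\in K\cap H_L(\A)$.

By the Iwasawa decomposition, $\cZ_k$ is an integral over $\kappa$ and $[H\cap T_k]$ of a sum over $(H_L\cap\cM_k)(F)\backslash(H\cap T_k)(F)$. This set injects into $F^N$ by $\gamma\mapsto(e_k+\dots+e_N)\gamma$. So the sum is rapidly decreasing on $[H\cap T_k]$, and $\cZ_k$ converges. The same argument with $e_{k+1}+\dots+e_N$ applies to $\cF_k$.

For $f\in\xi^b\cT_A([M])$, the second estimate of Fact~\ref{est} bounds $\cF_1^M$ by a seminorm of $f$ times
\[
\prod_{j=2}^N\int_{\A^\times}\|t_j\|^{-A_1}|t_j|^b\max(|t_j|,|t_j|^{-1})^C\,dt_j .
\]
Here $A_1$ is arbitrary and $C$ depends only on $A$. This is finite for $b>C+1$.
\end{proof}

\subsection{Unfolding}

\begin{lemma}\label{unf}
For every $f\in\cS([L])$ we have $\cP_L=\cF_1+\dots+\cF_N$.
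\end{lemma}

\begin{proof}
The group $H_L(F)$ is transitive on $\V_L(F)\smallsetminus\{0\}$, so $\cP_L=\cF_N+\cZ_N$.

Let $1\le k<N$. Write $\cM_{k+1}=G_kC_k$, where $C_k$ is the unipotent radical, so that $U_k=C_kU_{k+1}$. In $\cZ_{k+1}$, integrate over $[H_L\cap C_k]$ and expand in a Fourier series along $[L\cap C_k]$. The characters that remain are indexed by the vectors $v\in\V_L^{-\epsilon_{k+1}}(F)$ in the span of $e_1,\dots,e_k$. The vector $v=0$ contributes $\cF_k$.

If $k=1$ there is no other vector, since $\epsilon_1=\epsilon_2$. If $k\ge2$, then $-\epsilon_{k+1}=\epsilon_k$. The nonzero $v$ then form the orbit of $e_k$ under $(H_L\cap G_k)(F)$, with stabilizer $(H_L\cap\cM_k)(F)$, and they contribute $\cZ_k$. Hence $\cZ_2=\cF_1$, and $\cZ_{k+1}=\cF_k+\cZ_k$ for $k\ge2$. Lemma~\ref{conv} justifies each step.
\end{proof}

\subsection{Linear periods of pseudo-Eisenstein series}

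In this subsection $P$ is a parabolic subgroup of $G_{a+b}$, with $d=a-b\ge0$, and $\pi$ is a cuspidal representation of $M_P$. We say that $\beta\in\cS([G_{a+b}]_P)$ \emph{belongs to $\pi$} if each function $m\mapsto\beta(mg)$ on $[M_P]^1$ is the restriction of a form in $\pi$. For a twist $\sigma=\pi_\lambda$ with central character $\omega_\sigma$, its Mellin transform is
\[
\hat\beta(\sigma)=\int_{A_P^\infty}\beta(z\,\cdot)\,\delta_P^{-1/2}(z)\omega_\sigma^{-1}(z)\,dz\in I_P(\sigma).
\]
Let $\alpha_\pm$ be Hecke characters. We say that $\sigma$ has \emph{type $(d,\alpha_+,\alpha_-)$} if its factors can be divided into
\begin{itemize}
\item the $d$ characters $\alpha_+|\cdot|^{(d+1)/2-i}$, $1\le i\le d$;
\item pairs of the form $(\sigma',\sigma'^\vee\otimes\alpha_+\alpha_-)$;
\item $\alpha_+\alpha_-$-symplectic representations.
\end{itemize}

\begin{lemma}\label{linear}
Let $\beta$ belong to $\pi$, and suppose that $\hat\beta(\sigma)=0$ for every twist $\sigma$ of type $(d,\alpha_+,\alpha_-)$. Put $\alpha(h_1,h_2)=\alpha_+(\det h_1)\alpha_-(\det h_2)$. Then
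\[
\int_{[G_a\times G_b]}E_P^{G_{a+b}}(\beta)(h)\,\alpha^{-1}(h)\,dh=0 .
\]
\end{lemma}

\begin{proof}
The integral unfolds, with absolute convergence, to a sum over double cosets of the integrals
\[
\int_{(P\cap H')(F)\backslash H'(\A)}\beta(h\gamma)\alpha^{-1}(h)\,dh,\qquad H'=\gamma(G_a\times G_b)\gamma^{-1}.
\]
Here $H'$ is the centralizer of an involution $\varepsilon$, and $\alpha$ is transported to $H'$.

We use the description of the double cosets in \cite[Propositions 3.2--3.5]{Mat}. One can choose $\gamma$ so that the blocks of $M_P$ decompose as $B_i=\bigoplus_jB_{ij}$, with $\varepsilon B_{ij}=B_{ji}$. The unipotent radical of $P\cap H'$ then maps onto the unipotent radical of the parabolic subgroup of $M_P$ defined by these decompositions. By cuspidality, the term vanishes unless $\varepsilon B_i=B_{\tau(i)}$ for an involution $\tau$. In that case $P\cap H'=M'\ltimes(U_P\cap H')$, where
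\[
M'=M_P\cap H'=\prod_{i<\tau(i)}G_{n_i}\times\prod_{i=\tau(i)}(G_{a_i}\times G_{b_i}).
\]
The term has the inner integral $\int_{[M']}\beta(mg)\alpha^{-1}(m)\delta_{P\cap H'}^{-1}(m)\,dm$.

Suppose that this inner integral is nonzero. Integrate first over $A'=A_P^\infty\cap M'(\A)$, and apply Mellin inversion on $A_P^\infty/A'$. We find a twist $\sigma$ with $\hat\beta(\sigma)\ne0$ that has a nonzero period over $A'\backslash[M']$ against $(\alpha\delta')^{-1}$, where $\delta'=\delta_{P\cap H'}\delta_P^{-1/2}$. We show that $\sigma$ has type $(d,\alpha_+,\alpha_-)$, which is a contradiction.

First we compute $\delta'$ on $A'$. Put $d_i=a_i-b_i$ if $\tau(i)=i$, and $d_i=0$ otherwise, so that $\sum d_i=d$. Let $X$ act on $B_i$ by a scalar $X_i$, with $X_{\tau(i)}=X_i$. Write $\mathfrak u=\mathrm{Lie}\,U_P$ and $\vartheta=\mathrm{Ad}\,\varepsilon$. The positive roots that $\tau$ makes negative are permuted by $-\tau$, so their sum, with multiplicities, vanishes on $X$. Hence $X$ has the same trace on $\mathfrak u$ and on $\mathfrak u\cap\vartheta\mathfrak u$, and
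\begin{equation}\label{modulus}
\tr(X\mid\mathfrak u^\vartheta)-\tfrac12\tr(X\mid\mathfrak u)=\tfrac12\tr(X\vartheta\mid\mathfrak u\cap\vartheta\mathfrak u)=\tfrac12\sum_{i<j}d_id_j(X_i-X_j).
\end{equation}

If $\tau(i)\ne i$, then $\delta'$ is trivial on the corresponding factor $G_{n_i}$. So $\sigma_{\tau(i)}\simeq\sigma_i^\vee\otimes\alpha_+\alpha_-$.

If $\tau(i)=i$ and $n_i\ge2$, Fact~\ref{FJ} gives $d_i=0$. By \eqref{modulus}, $\delta'$ is then a power of $|\det h_1/\det h_2|$ on this factor. So $\sigma_i$ is $\alpha_+\alpha_-$-symplectic, again by Fact~\ref{FJ}.

The remaining blocks have $n_i=1$ and $d_i=\pm1$. Their signs, taken in order, form a walk from $0$ to $d$. The step $i$ crosses the half-integer $c_i=\sum_{j<i}d_j+d_i/2$. By \eqref{modulus},
\[
\sigma_i=\alpha_+|\cdot|^{d/2-c_i}\quad\text{if }d_i=1,\qquad\sigma_i=\alpha_-|\cdot|^{c_i-d/2}\quad\text{if }d_i=-1 .
\]
An upward and a downward crossing of the same level give two characters with product $\alpha_+\alpha_-$. After pairing these, one upward crossing is left at each of the levels $\frac12,\dots,d-\frac12$, and none elsewhere. So $\sigma$ has the stated type.
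\end{proof}

\subsection{Proof of Proposition \ref{key}}

\emph{The dual integral.} For $\kappa\in K_H$, let $\Phi_\kappa$ be the restriction of $\Phi(\cdot\,\kappa)$ to $\V_M(\A)$. By \eqref{omega} and the Iwasawa decomposition,
\[
Z_0(f)=\int_{K_H}\cF_1^M(f_\kappa,\Phi_\kappa;\omega)\,d\kappa
\]
for a suitable Haar measure. Write $\tilde f_\kappa(m)=f_\kappa({}^tm^{-1})$, and define
\[
\tilde Z_0(f)=\int_{K_H}\cF_1^M(\tilde f_\kappa,\hat\Phi_\kappa;\omega^{-1})\,d\kappa .
\]
Lemma~\ref{conv} gives (1). For Schwartz $f$, Poisson summation gives
\[
\cP_M(f_\kappa,\Phi_\kappa;\omega)=\cP_M(\tilde f_\kappa,\hat\Phi_\kappa;\omega^{-1}).
\]
By Lemma~\ref{unf}, parts (2) and (3) will follow if we kill the terms $\cF_k$ with $k\geq2$ in three expansions. These are the expansion of $\cP_G$ and those of the two sides of this identity. We call the three cases $G$, $M_+$ and $M_-$.

\emph{The inner integrals.} Fix $2\le k\le N$, and put $Y=H_L\cap G_k$. In case $G$, let $R$ be the standard parabolic subgroup of type $(k,N-k)$. In case $M_+$, let it be the one of type $(1,k-1,N-k)$. In case $M_-$, take $R\subset Q$ with this last Levi factor and with $R\cap M$ lower triangular.

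In the first two cases, $f_{k,k+1}$ is a Whittaker coefficient, in the block $G_{N-k}$, of the constant term along $R\cap L$. Since $\sum_{j>k}\epsilon_j=(\epsilon_N-\epsilon_k)/2$, on $Y(\A)$ we have
\[
\mu_L\,\delta_{R\cap L}^{1/2}\,\delta_{R\cap H_L}^{-1}=\mu_L\,|\dt_+/\dt_-|^{(\epsilon_k-\epsilon_N)/4}=|\dt_{\epsilon_k}|^{1/2}.
\]
Case $M_-$ follows from this by the substitution $y\mapsto{}^ty^{-1}$. The Iwasawa decomposition now expresses the term $\cF_k$ as an integral of values $\ell(\rho(g)f)$, where
\[
\ell(f)=\int_{[Y]}f_R(y)\,\delta_R^{-1/2}(y)\nu(y)\,dy,\qquad
\nu=\begin{cases}|\dt_{\epsilon_k}|^{1/2}&\text{in case }G,\\ \omega\,|\dt_{\epsilon_k}|^{\pm1/2}&\text{in case }M_\pm.\end{cases}
\]
Here $f\in\cS([G])$ in case $G$, and $f\in\cS([G]_Q)$ otherwise. On $Y(\A)$, the character $\delta_{R\cap L}$ is the restriction of a character of $L(\A)$. So Fact~\ref{est}, applied to a twist of $f$, shows that for each $A$ there is $A'$ with
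\begin{equation}\label{decay}
|f_R(yg)|\ll\|y\|_Y^{-A}\|g\|^{A'},\qquad y\in Y(\A),\ g\in G(\A).
\end{equation}
The same holds for derivatives of $f$. The ideal $\cI_\chi$ is stable under translation, and $\mathfrak z$ commutes with $\rho$. It therefore suffices to prove that $\ell\circ\rho(\phi)=0$ on $\cS_\chi$ for $\phi\in\cI_\chi$, and to find $D$ with $\ell\circ D=0$ in the cases $M_\pm$.

\emph{The operators $\rho(\phi)$.} Choose $c_j\in C_c^\infty(\mathfrak a_R)$ with $0\le c_j\le1$ and $c_j\to1$ pointwise. By \eqref{decay} and dominated convergence, we may replace $f_R$ by $(c_j\circ H_R)f_R\in\cS_\chi([G]_R)$. By Fact~\ref{dense}, we may then replace it by a generator $E_P^R(\beta)$ of $\mathfrak O_\chi^R$.

We have $\rho(\phi)E_P^R(\beta)=E_P^R(\beta')$, where $\beta'=\rho(\phi)\beta$. Since $\phi\in\cI_\chi$, the transform $\hat\beta'(\sigma)=\rho(\phi)\hat\beta(\sigma)$ vanishes for singular $\sigma$. On $L\cap G_k$, the function $\delta_R^{-1/2}E_P^R(\beta')$ is an absolutely convergent sum of pseudo-Eisenstein series. They are attached to the functions $\beta_\gamma=\delta_R^{-1/2}\beta'(\cdot\,\gamma)$, with $\gamma$ rational in the block $G_{N-k}$. If $\sigma'$ is singular, then so is every $\sigma'\boxtimes\sigma''$. Mellin inversion in $\sigma''$ therefore gives $\hat\beta_\gamma(\sigma')=0$ for singular $\sigma'$.

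Put $h_u=\diag(u,1,\dots,1)$ and $Y'=Y\rtimes\{h_u\}$. In case $G$ this is a subgroup $G_a\times G_b$ of $G_k$. In the other cases it is $G_1\times G_a\times G_b\subset G_1\times G_{k-1}$. Extend $\nu$ to $Y'(\A)$ by $\nu(h_u)=1$. The integral of a Schwartz function against $\nu$ over the coset $[Y]h_u$ is a continuous integrable function of $u\in[G_1]$. So it is enough to show that its Fourier coefficient vanishes at every unitary character $\eta$.

This coefficient is a period as in Lemma~\ref{linear}. In the cases $M_\pm$, the integral over $G_1$ first takes the Mellin transform at the point where the first factor of $\sigma'$ equals $\eta$. The parameters are as follows.
\[
\begin{array}{c|c|c|l|l}
\text{case}&k&d&\text{characters}&\text{the type implies}\\ \hline
G&\text{even}&2&\alpha_+=\eta&\text{(S1)}\\
G&\text{odd}&1&\alpha_+=\eta,\ \ \alpha_+\alpha_-=\eta|\cdot|^{-1/2}&\text{(S2) or (S3)}\\
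M_\pm&\text{even}&1&\alpha_+=\eta|\cdot|^{-1/2\mp1/2}&\text{(S1)}\\
M_\pm&\text{odd}&0&\alpha_+\alpha_-=\eta|\cdot|^{\mp1/2}&\text{(S2) or (S3)}
\end{array}
\]
For odd $k$ we have $k\ge3$, so at least one pair or symplectic factor is present. In each row, then, every $\sigma'$ of the relevant type is singular. Lemma~\ref{linear} shows that the coefficient vanishes.

\emph{The operator $D$.} In the cases $M_\pm$, let
\[
X_k=\diag(-\lfloor k/2\rfloor,1,\dots,1,0,\dots,0),
\]
with $k-1$ entries equal to $1$. It generates a one-parameter subgroup of $A_R^\infty\cap Y(\A)$. By \eqref{decay} we may integrate by parts along this subgroup. So $\ell$ kills the image of the operator $X_k+d\nu(X_k)$, acting on normalized constant terms.

Let $D$ have Harish-Chandra image
\[
\prod_{k=2}^N\ \prod_{\pm}\ \prod_w\big(wX_k+d\nu(X_k)\big),
\]
where $w$ runs over the complex Weyl group of $M(F_\infty)$. On normalized constant terms along $R$, the element $D$ acts through its image in the center of the enveloping algebra of $M_R(F_\infty)$. That image is divisible by $X_k+d\nu(X_k)$. Hence $\ell\circ D=0$. Finally, $d\xi(wX_k)=d\xi(X_k)>0$, which gives (4). \qed

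\section{Extension of the period}\label{extension}

In this section $\chi$ is the cuspidal datum of $\pi$.

\subsection{Construction of test functions}

The product $z$ in the next proof is modeled on \cite{BLZZ}.

\begin{lemma}\label{mult}
Let $\pi$ be nonsingular, and let $R$ be $G$ or $Q$. For every $K_\infty$-finite $f\in\cA_\pi([G]_R)$ there is $\phi\in\cI_\chi$ with $\rho(\phi)f=f$.
\end{lemma}

\begin{proof}
Choose $S$ such that $f$ and $\pi$ are unramified outside $S$. Each instance of (S1)--(S3) for $\pi_\lambda$ defines an affine hyperplane in $\lambda$, or the empty set. So the singular $\lambda$ form the zero set of a polynomial $q$, and $q(0)\ne0$.

Let $\Lambda\in\mathfrak h_\C^*$ represent the infinitesimal character of $\pi$. Restricting $\Xi-\Lambda$ to the Lie algebra of $A_P^\infty$ defines an affine map $\Xi\mapsto p(\Xi)$ from $\mathfrak h_\C^*$ to $\mathfrak a_{P,\C}^*$, with $p(\Lambda+\lambda)=\lambda$. For $T$ in the spherical Hecke algebra outside $S$, let $\hat T(\lambda)$ be its eigenvalue on $I_P(\pi_\lambda)$. This is a linear combination of exponentials $e^{\langle\lambda,X\rangle}$ with $X\in\mathfrak a_P$. For $c\in\C$ put
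\[
z=\prod_{w\in W_\infty}\Big(T-\hat T(p(w\Xi))+c\,q(p(w\Xi))\Big).
\]
This is a polynomial in $T$. Its coefficients are transforms of $W_\infty$-invariant distributions of finite support on $\mathfrak h$. By Fact~\ref{Arthur}, $z$ acts on test functions $\phi_0=\phi_\infty\otimes\mathbf 1_J$, where $\phi_\infty$ is bi-$K_\infty$-finite and $J\supset K^S$ is a compact open subgroup. On the representation induced from any permutation of $\pi_\lambda$, the function $z\star\phi_0$ acts as $z(\lambda)\rho(\phi_0)$, where
\[
z(\lambda)=\prod_w\big(\hat T(\lambda)-\hat T(\lambda_w)+c\,q(\lambda_w)\big),\qquad\lambda_w=p(w(\Lambda+\lambda)).
\]
The factor for $w=1$ is $c\,q(\lambda)$. Hence $z\star\phi_0\in\cI_\chi$.

At $\lambda=0$, each factor is a nonzero linear form in $(T,c)$. This is clear if $q(\lambda_w)\ne0$. Otherwise $\pi_{\lambda_w}$ is singular, so it is not a permutation of $\pi$. The Hecke eigenvalues outside $S$ determine the cuspidal support \cite[Theorem 4.4]{JS81}, so some $T$ separates the two. We can therefore choose $(T,c)$ with $z(0)\ne0$.

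Let $e$ be an idempotent that fixes $f$, given by a subgroup $J$ and finitely many $K_\infty$-types. Let $\mathcal E\ni f$ be the space of $e$-fixed forms in $\cA_\pi([G]_R)$ whose cuspidal components involve polynomials of degree below a fixed bound. Taking cuspidal components embeds $\mathcal E$ in a finite-dimensional space. That space has a filtration whose graded pieces are spaces $eI_{P'}(\sigma)$, with $\sigma$ a permutation of $\pi$.

Using an approximate identity, choose $\phi_0=e*\phi_0*e$ that is invertible on these pieces. Then $\phi_1=e*(z\star\phi_0)*e$ lies in $\cI_\chi$ and is invertible on $\mathcal E$. Some polynomial in $\phi_1$ without constant term acts on $\mathcal E$ as the identity.
\end{proof}

\subsection{Analytic continuation}

Write $1=u_++u_-$, where $u_\pm$ are smooth functions of $\xi$, with $u_+=0$ for $\xi\le1$ and $u_-=0$ for $\xi\ge2$. For $\mathsf T$ as in Proposition~\ref{key}(3), put
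\[
\Lambda_{\mathsf T}(f)=Z_0(\mathsf T(u_+f))+\tilde Z_0(\mathsf T(u_-f)).
\]

\begin{lemma}\label{Lambda}
The form $\Lambda_{\mathsf T}$ is continuous on $\cT([G]_Q)$. For each $A$ and all large $b$, it equals $Z_0\circ\mathsf T$ on $\xi^b\cT_A\cap\cT_\chi$.
\end{lemma}

\begin{proof}
Multiplication by $u_\pm$ maps $\cT_A$ continuously into $\xi^{\pm b}\cT_A$ for every $b\ge0$. So continuity follows from Proposition~\ref{key}(1). By Proposition~\ref{key}(3), the two forms agree on $\cS_\chi=\xi^b\cS_\chi$. Take $A'$ as in Fact~\ref{dense}. For large $b$, both forms are continuous on $\xi^b\cT_{A'}$. Hence they agree on $\xi^b\cT_A\cap\cT_\chi$.
\end{proof}

Every automorphic form on $[G]_Q$ is killed by an ideal $\mathfrak J\subset\mathfrak z$ of finite codimension. Fix such an ideal, and let $\mathcal V$ be the subspace of $\cA_\pi([G]_Q)$ that it kills.

\begin{prop}\label{merom}
There is a nonzero polynomial $p(s)$ such that $p(s)Z(\cdot,s)$ on $\mathcal V$ is the restriction of an entire family of continuous linear forms on $\cT([G]_Q)$. If $\pi$ is nonsingular, then $Z(f,s)$ is holomorphic at $0$ for $f\in\mathcal V$, and
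\begin{equation}\label{value}
Z(\rho(\phi)f,0)=\Lambda_{\rho(\phi)}(f)\qquad(\phi\in\cI_\chi).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{key}(4), the element $D_s=\xi^{-s}D\xi^s$ of $\mathfrak z[s]$ has a nonzero scalar as its leading coefficient. So its determinant $p(s)$ on $\mathfrak z/\mathfrak J$ is a nonzero polynomial. By Cayley--Hamilton, $D_sD_s'\equiv p(s)$ modulo $\mathfrak J$ for some $D_s'\in\mathfrak z[s]$. For large $\re s$, Lemma~\ref{Lambda} gives
\[
p(s)Z(f,s)=Z_0(D\xi^sD_s'f)=\Lambda_D(\xi^sD_s'f).
\]
The right side is entire in $s$. It is continuous in $f$, locally uniformly in $s$. This proves the first assertion. In particular, the Laurent coefficients of $Z(\cdot,s)$ are continuous on $\mathcal V$.

Let $\phi\in\cI_\chi$ and $f\in\mathcal V$. Then $f^{(s)}=\xi^{-s}\rho(\phi)\xi^sf$ is an entire family in $\mathcal V$. Lemma~\ref{Lambda} and analytic continuation give
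\[
Z(f^{(s)},s)=\Lambda_{\rho(\phi)}(\xi^sf),
\]
and the right side is entire. Suppose that $Z(\cdot,s)$ has a pole at $0$ on $\mathcal V$, with leading coefficient $Z'\ne0$. The last identity shows that $Z'(\rho(\phi)f)=0$. If $\pi$ is nonsingular, Lemma~\ref{mult} then shows that $Z'$ kills the $K_\infty$-finite vectors. These are dense in $\mathcal V$, a contradiction. So there is no pole, and setting $s=0$ gives \eqref{value}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

The assertions about $Z(f,s)$ follow from Proposition~\ref{merom}, applied to $f_Q$.

Let $\phi\in\cI_\chi$ and $f\in\cS_\chi([G])$. On $M(\A)$ we have $\delta_Q^{-1}|\det|^{N-1}=\xi^N$. So Fact~\ref{est}, applied to twists of $f$ and its derivatives, shows that $f_Q\in\xi^b\cT_1([G]_Q)$ for all $b\ge0$. Proposition~\ref{key}(2) and Lemma~\ref{Lambda} give
\[
\cP(\rho(\phi)f)=\Lambda_{\rho(\phi)}(f_Q).
\]
The right side is continuous on $\cT([G])$. Hence every $\phi\in\cI_\chi$ is admissible. Now Lemma~\ref{mult} gives (2), and \eqref{value} gives (1) for $\phi\in\cI_\chi$.

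Let $\phi$ be any admissible function, and let $f\in\cA_\pi([G])$ be $K_\infty$-finite. Write $f=\rho(\phi')f$ with $\phi'\in\cI_\chi$. By density, $\cP_\phi\circ\rho(\phi')=\cP_{\phi*\phi'}$. Since $\phi*\phi'\in\cI_\chi$, we get
\[
\cP_\phi(f)=\cP_{\phi*\phi'}(f)=\cP^*(\rho(\phi)f).
\]
The case of a general $f$ follows by continuity. \qed

\section{Evaluation on Eisenstein series}\label{evaluation}

\subsection{Normalized Eisenstein series}\label{eis}

Let $\pi$ be unitary. We use the following standard facts.
\begin{itemize}
\item Eisenstein series are meromorphic with values in $\cT$, continuous in $\varphi$, and holomorphic on the imaginary axis. On that axis the operators $M(w,\lambda)$ are holomorphic and unitary \cite{MW,Lap}.
\item $L^S(s,\pi_j\times\pi_k^\vee)$ has a simple pole at $s=1$ if $\pi_j\simeq\pi_k$. Otherwise it is finite and nonzero there \cite{JS81,Sha}.
\item The intertwining operator that exchanges two adjacent equal factors is $-1$ \cite[Proposition 6.3]{KS}.
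\item Outside $S$, the Whittaker coefficient of $E(\varphi,\lambda)$ is $b^S(\pi_\lambda)^{-1}$ times the normalized spherical Whittaker function \cite{Sha}.
\end{itemize}
By the third fact and the functional equation, $E(\varphi,\lambda)$ vanishes along $\lambda_j=\lambda_k$ when $\pi_j\simeq\pi_k$. So $E^\natural(\varphi,\lambda)$ is holomorphic at $0$. By the fourth fact, it embeds the irreducible representation $I_P(\pi)$ in $\cA_\pi([G])$.

If $\pi'=\eta\boxtimes\pi''$ with $\eta$ a unitary character, we normalize the Eisenstein series on $[G]_Q$ in the same way:
\[
E^{Q,\natural}(\varphi',\lambda)=b^S(\pi''_\lambda)E^Q(\varphi',\lambda).
\]
It is also holomorphic at $0$. Its degenerate Whittaker function factors as $V_S\otimes V^S$, with $V^S$ spherical and $V^S(1)=1$. Here $V_S$ is the Jacquet integral, for the group $M$, of the $S$-component of the Whittaker function of the section $\varphi'$.

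For $i\in J_1(\pi)$, let $w_i$ move the $i$-th block to the front. Put
\[
\varphi_i(\lambda)=\frac{b^S(\pi_\lambda)}{b^S(w_i\pi_\lambda)}M(w_i,\lambda)\varphi .
\]
The scalar factor is holomorphic and nonzero at $0$. By the Gindikin--Karpelevich formula and the functional equation, $\varphi_i(\lambda)$ is obtained from $\varphi$ by the local operator
\[
\prod_{j<i}\gamma_S(\lambda_j-\lambda_i,\pi_j\otimes\eta_i^{-1},\psi)\cdot M_S(w_i,\lambda).
\]
We define $V_{i,S}$ to be the function $V_S$ attached to $E^{Q,\natural}(\varphi_i(0),0)$. The constant term formula \cite[II.1.7]{MW} reads
\begin{equation}\label{const}
E^\natural(\varphi,\lambda)_Q=\sum_{i\in J_1(\pi)}f_{i,\lambda},\qquad
f_{i,\lambda}=\prod_{j\ne i}L^S(1+\lambda_i-\lambda_j,\eta_i\otimes\pi_j^\vee)\cdot E^{Q,\natural}(\varphi_i(\lambda),w_i\lambda).
\end{equation}

\subsection{Euler decomposition}

Let $\pi'=\eta\boxtimes\pi_2'\boxtimes\dots\boxtimes\pi_l'$ be unitary, and let $\varphi'$ be a $K^S$-fixed section. Put $\eta_\lambda=\eta|\cdot|^{\lambda_1}$ and $\Pi'_\lambda=\boxplus_{j\ge2}\pi_j'|\cdot|^{\lambda_j}$. Suppose that $E^{Q,\natural}(\varphi',\cdot)$ is holomorphic at $\lambda$. For large $\re s$ we have
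\begin{equation}\label{euler}
Z(E^{Q,\natural}(\varphi',\lambda),s)=L^S(1+s,\eta_\lambda^{-1}\otimes\Pi'_\lambda)\,L^S(\tfrac12+2s,\Pi'_\lambda,\wedge^2\otimes\eta_\lambda^{-1})\,Z_S(V_S,\Phi_S,s).
\end{equation}
This is the computation of \cite{BF}, which we recall. Let $B$ be the Borel subgroup. For diagonal $t\in H$, and for either parity of $N$,
\begin{equation}\label{torus}
(\mu\,\xi^s\delta_B^{1/2}\delta_{B\cap H}^{-1})(t)=|t_2t_4\cdots|^{1+s}\,|t_3t_5\cdots|^{s-1/2},\qquad t_1=(t_2t_4\cdots)^{-1}.
\end{equation}
At $v\notin S$, let $c$ be the Satake parameter of $\Pi_\lambda'$. Put $x=\eta_\lambda^{-1}(\varpi_v)q_v^{-1-s}$ and $y=q_v^{1/2-s}$. By Shintani's formula and Littlewood's identity for Schur functions \cite[I.5]{Mac}, the local integral is
\[
\sum_{r_1\ge\dots\ge r_{N-1}\ge0}s_r(c)\,x^{r_1+r_3+\cdots}y^{r_2+r_4+\cdots}=\prod_j(1-xc_j)^{-1}\prod_{j<k}(1-xyc_jc_k)^{-1}.
\]
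This proves \eqref{euler}.

We need only the following part of the local theory. Much more is proved in \cite{Mat,JLS}.

\begin{lemma}\label{local}
Let $\eta_v$ be unitary. Let $\tau$ be an irreducible representation of $G_{N-1}(F_v)$ that is induced from tempered representations twisted by nonnegative powers of $|\det|$. On $\mathrm{Ind}_Q^G(\eta_v\boxtimes\mathcal W(\tau,\psi_v))\times\cS(\V(F_v))$, the integral $Z_v(V,\Phi,s)$ converges absolutely and is continuous for $\re s>-\frac14$. It is not identically zero at $s=0$.
\end{lemma}

\begin{proof}
Use the coordinates $x_k=t_k/t_{k+1}$ for $2\le k<N$, and $x_N=t_N$. The bounds for Whittaker functions in \cite[Lemma 2.5.1, Proposition 2.6.1]{BPb} (see also \cite[\S2.1]{JLS}) give
\[
|V(t\kappa)\Phi(e_Nt\kappa)|\ll\delta_B^{1/2}(t)\prod_{k=2}^N|x_k|^{-\varepsilon}(1+|x_k|)^{-A}
\]
for all $\varepsilon,A>0$, with continuous seminorms as constants. The exponent of $|x_k|$ in \eqref{torus} is $\lfloor\frac k2\rfloor(1+s)+\lfloor\frac{k-1}2\rfloor(s-\frac12)$. Its real part is positive for $\re s>-\frac14$. This gives convergence and continuity.

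Suppose that the integral vanishes identically at $s=0$. Multiplying $V$ by smooth functions on $Q\backslash G$, we see that the inner integral over $(H_M\cap U_1)\backslash H_M$ vanishes identically. Concentrating $\Phi$ at $e_N$, we see that the integral over $(H_M\cap U_1)\backslash(H_M\cap\cM_N)$ does too. The bound above makes both inner integrals continuous in the outer variable, as these two steps require.

However, the restriction of $\mathcal W(\tau,\psi_v)$ to the mirabolic subgroup contains every smooth $\psi_v$-equivariant function with compact support modulo the unipotent subgroup \cite{GK,Jac,Kem}. We may choose one that is nonnegative and nonzero on $H_M\cap\cM_N$. This is a contradiction.
\end{proof}

\begin{lemma}\label{poles}
Let $\varphi'$ be $K_\infty$-finite, and put $\mathbf v=(0,1,\dots,1)\in\C^l$. There is a meromorphic function $\mathcal Y(\varphi',\lambda)$ such that
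\[
Z(E^{Q,\natural}(\varphi',\lambda),s)=\mathcal Y(\varphi',\lambda+s\mathbf v).
\]
Near $0$ it has at most simple poles, along the hyperplanes $\lambda_j=\lambda_1$ with $j\geq2$ and $\pi_j'=\eta$. Each of these hyperplanes is a pole for some $\varphi'$ and $\Phi$.
\end{lemma}

\begin{proof}
The element $D$ acts on $E^{Q,\natural}(\varphi',\lambda)$ by a polynomial $D(\lambda)$. By Proposition~\ref{key}(4), its zero set is a finite union of hyperplanes transversal to $\mathbf v$. We have $\xi^sE^{Q,\natural}(\varphi',\lambda)=E^{Q,\natural}(\varphi',\lambda+s\mathbf v)$. By Lemma~\ref{Lambda} we may therefore take
\[
\mathcal Y(\varphi',\lambda)=\Lambda_D\big(E^{Q,\natural}(\varphi',\lambda)\big)/D(\lambda).
\]
Near $0$, the poles lie on zero hyperplanes of $D(\lambda)$ through $0$. The order along such a hyperplane is the order of $Z(E^{Q,\natural}(\varphi',\lambda),s)$ at $s=0$, for generic $\lambda$ on it. By Proposition~\ref{merom}, a polar hyperplane must consist of singular points. Since $\pi'$ is unitary, it has the form $\lambda_j=\lambda_k$ for two equal characters. Transversality to $\mathbf v$ forces one of the two indices to be $1$.

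Now fix $j\geq2$ with $\pi_j'=\eta$. We compute the order along $\lambda_j=\lambda_1$ far from the origin. Consider the points with $\lambda_1=\lambda_j\in i\mathbb R$ and with all other coordinates in $T+i\mathbb R$, where $T$ is large. A proper analytic subset of the hyperplane meets this set in measure zero. So almost every such $\lambda$ has the following properties:
\begin{itemize}
\item $E^{Q,\natural}(\varphi',\cdot)$ is holomorphic at $\lambda$ for all $K_\infty$-finite $\varphi'$;
\item no other zero hyperplane of $D$ passes through $\lambda$;
\item the representations induced from $\boxtimes_{k\geq2}\pi'_{k,v}|\cdot|^{\lambda_k}$, for $v\in S$, satisfy the hypothesis of Lemma~\ref{local}.
\end{itemize}
At such a point, one of the factors in \eqref{euler} is $\zeta_F^S(1+s)$. All the other Euler products converge absolutely near $s=0$. By Lemma~\ref{local}, $Z_S$ is holomorphic at $0$, and it is nonzero there for some $K_\infty$-finite $\varphi'$ and some $\Phi$. So the pole is at most simple, and it occurs.
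\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The Laurent coefficients of the zeta integrals are continuous in $\varphi$, by Proposition~\ref{merom}. So we may assume that $\varphi$ is $K_\infty$-finite. Then each $\varphi_i(\lambda)$ varies in a fixed finite-dimensional space.

Fix $\eta$ occurring in $\pi$. Let $I=\{i:\pi_i=\eta\}$ and $m=|I|$. For $i\in I$, formula \eqref{const} and Lemma~\ref{poles} give
\begin{equation}\label{gi}
Z(f_{i,\lambda},s)=\frac{g_i(\lambda,s)}{\prod_{j\in I\smallsetminus\{i\}}(\lambda_i-\lambda_j)(s+\lambda_j-\lambda_i)},
\end{equation}
where $g_i$ is holomorphic near $(0,0)$ and
\[
g_i(0,s)=L^{S,*}(1,\eta\otimes\Pi_i^\vee)\,s^{m-1}Z(E^{Q,\natural}(\varphi_i(0),0),s).
\]
The function $s^{m-1}L^S(1+s,\eta^{-1}\otimes\Pi_i)$ is holomorphic and nonzero at $0$. By \eqref{euler}, the bracket in \eqref{Li} is therefore holomorphic at $0$, and $g_i(0,0)=\cL_i$. If the $\eta_i$ are distinct, then each $f_{i,\lambda}$ is holomorphic at $0$ and $Z(f_{i,0},0)=\cL_i$. This proves (1).

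We turn to (2). For $i,j\in I$, only $f_{i,\lambda}$ and $f_{j,\lambda}$ can have a pole along $\lambda_i=\lambda_j$. The full sum in \eqref{const} is holomorphic. Hence $f_{\eta,\lambda}=\sum_{i\in I}f_{i,\lambda}$ is holomorphic on a ball $\Omega$ around $0$. Its value $f_{\eta,0}$ is the generalized $\eta$-eigencomponent of $E^\natural(\varphi)_Q$.

The function $\mathcal G(\lambda,s)=\sum_{i\in I}Z(f_{i,\lambda},s)$ is meromorphic on $\Omega\times\C$. For large $\re s$ it is the convergent integral $Z(f_{\eta,\lambda},s)$, so it is holomorphic there. Consequently $\mathcal G$ has no pole along the connected divisors $\lambda_i=\lambda_j$. Its remaining poles come from the zeros of $D$, which meet the line $\lambda=0$ in a finite set. Thus $\mathcal G(0,s)=Z_\eta(s)$. The vanishing of the residue of $\mathcal G$ along $\lambda_i=\lambda_j$ gives, by \eqref{gi},
\begin{equation}\label{equal}
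g_i=g_j\quad\text{on }\lambda_i=\lambda_j .
\end{equation}
In particular $\cL_i=\cL$ is independent of $i\in I$.

Put $\Delta(\lambda,s)=\prod_{i\ne j\in I}(s+\lambda_j-\lambda_i)$. Then $\Delta\mathcal G$ is holomorphic near $(0,0)$. For generic $(\lambda,s)$, formula \eqref{gi} gives
\[
\lim_{t\to0}t^{2m-2}\mathcal G(t\lambda,ts)=\cL\,r(\lambda,s),\qquad
r(\lambda,s)=\sum_{i\in I}\prod_{j\in I\smallsetminus\{i\}}\frac1{(\lambda_i-\lambda_j)(s+\lambda_j-\lambda_i)}.
\]
So the Taylor series of $\Delta\mathcal G$ has no terms of degree less than $\deg\Delta-2m+2$, and its term of that degree is $\cL\Delta r$. If all $|\lambda_j|<|s|/2$, the residue theorem gives
\[
r(\lambda,s)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=|s|/2}\frac{s\,dz}{\prod_{j\in I}(z-\lambda_j)(s+\lambda_j-z)}.
\]
Hence $r(0,s)$ is the coefficient of $z^{m-1}$ in $s(s-z)^{-m}$, namely $\binom{2m-2}{m-1}s^{2-2m}$. Setting $\lambda=0$ in the Taylor series proves (2).

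For (3), let $i\neq j$ lie in $I$. For nonsingular $\lambda$ near $0$, we have $\cP^*(E^\natural(\varphi,\lambda))=\sum_kZ(f_{k,\lambda},0)$. By \eqref{gi} and \eqref{equal}, this has a pole of order at most two along $\lambda_i=\lambda_j$. On that hyperplane, the coefficient of $(\lambda_i-\lambda_j)^{-2}$ is
\[
2(-1)^{m-1}g_i(\lambda,0)\prod_{k\in I\smallsetminus\{i,j\}}(\lambda_i-\lambda_k)^{-2}.
\]
On each space of given level and $K_\infty$-types, the map $\varphi\mapsto\varphi_i(\lambda)$ is invertible for $\lambda$ near $0$. So if this coefficient vanished identically for all $\varphi$ and $\Phi$, no function $\mathcal Y(\varphi',\cdot)$ would have a pole along the corresponding hyperplane. That contradicts Lemma~\ref{poles}. A nonzero coefficient is nonzero at imaginary points of the hyperplane arbitrarily close to $0$. This gives the unboundedness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
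By Lemma~\ref{local}, $Z_S(V_{i,S},\Phi_S,s)$ is holomorphic at $0$, and it is nonzero there for some data. So the exterior square factor in \eqref{Li} is holomorphic at $0$ as well. By temperedness, its vanishing there does not depend on $S$. The bilinear form $(\varphi,\Phi)\mapsto Z(f_{i,0},\Phi,0)$ is therefore nonzero exactly when the $i$-th central value is nonzero.

It remains to show that the nonzero forms among these are linearly independent. For $u\in\A^\times$, the element $h_u=\diag(u,1,\dots,1)$ normalizes $H$ and $U_1$. It fixes $e_N$ and $\psi_2$, and $\xi(h_ug)=\xi(g)$. Conjugating the variable of integration by $h_u$ gives, for large $\re s$,
\[
Z\big(\xi^{-s}\rho(h_u)\xi^sf_{i,0},\Phi(\cdot\,h_u),s\big)=\eta_i(u)|u|^c\,Z(f_{i,0},\Phi,s),
\]
where $c$ depends only on $N$. By Proposition~\ref{merom}, we may continue this identity to $s=0$. So the forms are eigenvectors of the group $\{h_u\}$ for the distinct characters $\eta_i|\cdot|^c$.
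\end{proof}

\subsection{Compatibility with the global numerical conjecture}\label{compat}

In this subsection only, we assume the hypothetical global Langlands correspondence, as in \cite[Appendix A]{LX} and \cite[\S5.5]{Li}. We take \eqref{dual} as the candidate dual variety for both parities of $N$. Let $\Psi=\bigoplus_j\Psi_j$ be the parameter of $\Pi$, and let $\Psi^i$ be that of $\Pi_i$.

A point of $\check X$ consists of a rank one idempotent $e$ of $\C^N$ and a vector in $(\mathrm{im}\,e)^\vee\otimes\wedge^2\ker e$. It is fixed if and only if $e$ commutes with $\Psi$ and the vector is invariant. By Schur's lemma, such an $e$ is a rank one idempotent of the isotypic component of some character $\eta=\eta_i$.

So the fixed locus has one connected component for each character $\eta$ occurring in $\pi$. If $\eta$ occurs $m$ times, this component is a vector bundle over $\GL_m/(\GL_1\times\GL_{m-1})$. Its fiber is the space of invariants in $\eta^{-1}\otimes\wedge^2\Psi^i$. At a point $x$ of the zero section,
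\[
T_x\check X=(\eta^{-1}\otimes\Psi^i)\oplus(\eta\otimes(\Psi^i)^\vee)\oplus(\eta^{-1}\otimes\wedge^2\Psi^i).
\]
These three summands give the three $L$-functions in \eqref{Li}.

If the fixed locus is finite, then every $m$ equals $1$, and Theorem~\ref{thmB}(1) is the formula \eqref{conj}. The same formula holds when the fixed locus is infinite only in the fiber direction. An example is $\Pi=\sigma\boxplus\omega_\sigma$ on $\GL_3$, where $\sigma$ is unitary cuspidal on $\GL_2$ with central character $\omega_\sigma$; here the fixed locus is a line. When $m>1$, the exponent $2m-2$ in Theorem~\ref{thmB}(2) is the dimension of the base $\GL_m/(\GL_1\times\GL_{m-1})$.

\end{document}
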